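# An invariance principle for the cut points of random walks in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Li, Panov and Shiraishi proved that the occupation measure of the cut points of simple random walk in $\mathbb Z^2$ or $\mathbb Z^3$ converges to the Minkowski content of the Brownian cut points. They asked whether the cut points also converge in the Hausdorff metric. We prove both convergences for every lattice walk that converges to Brownian motion. The convergence is joint with the path and includes the cut times and all moments.

## 1. Results

Let $d\in\{2,3\}$. For a path $w$ indexed by an interval $I$ of integers or reals, let $C^I(w)$ be its set of *cut times*. These are the $t\in I$, other than the endpoints, such that $w(s)\ne w(s')$ whenever $s\le t\le s'$ and $s<s'$. Their images are the *cut points*.

Let $\xi$ be the Brownian intersection exponent and put $\zeta=\xi/2<1$. It is known that $\xi=5/4$ for $d=2$ [LSW1] and $1/2<\xi<1$ for $d=3$ (see [LV]).

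Let $(S_k)_{k\in\mathbb Z}$, with $S_0=0$, have i.i.d. steps in a lattice of $\mathbb R^d$. Our only hypothesis is
$$S_n/b_n\Rightarrow \mathcal N(0,I_d)\quad\text{for some constants } b_n>0.\tag{H}$$
After a linear map, this covers every centred, genuinely $d$-dimensional walk on $\mathbb Z^d$ with finite variance, and some with infinite variance.

Put $W_n(t)=S_{nt}/b_n$, linearly interpolated, and let $B$ be two-sided Brownian motion. Define
$$A_{m,m'}=\{0\in C^{[-m,m']}(S)\},\qquad A_m=A_{m,m},\qquad q_m=\mathbb P(A_m),\qquad q_0=1.$$

### Previous results

For simple random walk, Lawler [L2] estimated the non-intersection probability up to constants, and Shiraishi [S1] found its asymptotics at exit times. Holden, Lawler, Li and Sun [HLLS] constructed the Minkowski content measure $\nu$ of the Brownian cut points.

Gao, Li, Panov and Shiraishi [GLPS, Theorems 1.1 and 1.2] considered simple random walk stopped at radius $R$. They proved that $cR^{\xi-2}\sum_{x\text{ cut point}}\delta_{x/R}$ converges to $\nu$, and that under the Skorokhod embedding its integrals of continuous functions converge in $L^2$. They bound higher moments only for $d=3$, and they leave Hausdorff convergence open. Their method was later applied to the planar frontier [GLLLS].

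For general finite-variance walks, the best result I know is that the exponent equals the Brownian one (Cranston and Mountford [CM]).

### New results

Either let $\tau_n=n$ and $\tau=1$, or let $\tau_n=\min\{k\ge0:|S_k|\ge b_n\}$ and $\tau=\min\{t\ge0:|B_t|=1\}$. Set
$$C_n=\frac1nC^{[0,\tau_n]}(S),\qquad L_n=\frac1{nq_n}\sum_{t\in C_n}\delta_t,\qquad \mathcal C=\{t\in[0,\tau]:B[0,t)\cap B(t,\tau]=\emptyset\}.$$

**Theorem 1.** Assume (H).

(a) The sequence $q_n$ is regularly varying with index $-\zeta$.

(b) There is a measure $L$, which is a function of $B$ and does not depend on the walk, such that
$$(W_n,C_n,L_n)\Rightarrow(B,\mathcal C,L)$$
in the product of the locally uniform, Hausdorff and weak topologies.

(c) Almost surely $L$ has no atoms and its support is exactly $\mathcal C$. In the exit-time case, the image of $L$ under $B$ is $\kappa_d\nu$ for a constant $\kappa_d\in(0,\infty)$.

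(d) Every moment of the total mass of $L_n$ is bounded in $n$. In every coupling with $W_n\to B$ in probability, (b) holds in probability, and
$$\int f(t,W_n(t))\,L_n(dt)\to\int f(t,B_t)\,L(dt)\quad\text{in }L^p$$
for all $p<\infty$ and all bounded continuous $f$.

**Theorem 2.** If also $\mathbb E|S_1|^{2+\varepsilon}<\infty$ for some $\varepsilon>0$, then $q_n\sim cn^{-\zeta}$ with $0<c<\infty$.

By (b), the rescaled set of cut points $W_n(C_n)$ converges to $B(\mathcal C)$ in the Hausdorff metric. This answers the question in [GLPS]. Hypothesis (H) is necessary for (b). Under the hypothesis of Theorem 2, the main theorem of [GLPS] holds with its original normalization $cR^{\xi-2}$. We use that theorem only to identify the image of $L$ with $\kappa_d\nu$.

Several ideas are borrowed. Lemma 3 is a martingale form of Solyanik's iteration for maximal functions (see [HP]). Record scales, used in Section 3, also appear in [S2]. Section 6 uses a Markov property after a cut time, as Virág [V] does in the plane. It also detects cut times through level sets of a harmonic function, in the spirit of [HH].

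## 2. Preliminaries

We suppress roundings of times to integers. We use Potter's bounds and Karamata's theorem freely. We write $\mathbb B(r)$ for the open ball of radius $r$ about $0$.

Let $\Lambda$ be the group generated by the steps. The following consequences of (H) are classical.

- The steps are centred, $b_n$ is regularly varying with index $1/2$, and $W_n\Rightarrow B$.
- $\sup_n\mathbb E\max_{0\le k\le n}|S_k/b_n|^p<\infty$ for $p<2$.
- By the local limit theorem, $\mathbb P(S_n=x)\le Cb_n^{-d}$. Also, for large $n$ and $x\in\Lambda$ with $|x|\le 2b_n$, the sum of $\mathbb P(S_k=x)$ over one period starting at $n$ is at least $cb_n^{-d}$.

### Brownian inputs

A *configuration* $\mathbf k$ consists of compact sets $K_1,K_2\subset\overline{\mathbb B(1)}$ and points $x_i\in K_i$ with $|x_i|=1$. Run independent Brownian motions $B^i$ from $x_i$ until they reach radius $R\ge2$. Say that they *survive* if $B^1$ avoids $B^2\cup K_2$ and $B^2$ avoids $K_1$. Let $p_R(\mathbf k)$ be the probability of survival.

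Let $\mathcal X$ be the set of pairs of paths from $0$, stopped on reaching the unit sphere, that meet only when both are at time $0$. Each $\omega\in\mathcal X$ is a configuration. Let $\mu_R(\omega)$ be the law of the extended pair given survival, rescaled to lie in $\mathcal X$.

The following facts come from [L1, LSW2, LV]. They are collected, for general configurations, in [GLPS, §4.2].

**(B0)** Independent Brownian motions started at distance $x\le1$ have disjoint ranges up to time $1$ with probability at most $Cx^\xi$.

**(B1)** For some $u>0$, uniformly in $\mathbf k$, we have $p_R(\mathbf k)=\phi(\mathbf k)R^{-\xi}(1+O(R^{-u}))$. The function $\phi$ is bounded, and positive on $\mathcal X$.

**(B2)** Suppose $\operatorname{dist}(x_i,K_{3-i})\ge1/20$ for $i=1,2$. Then with probability at least $cR^{-\xi}$ the paths survive and each endpoint is at distance at least $R/10$ from the other path.

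**(B3)** There is a probability $\mathbf Q$ on $\mathcal X$ with the following property. For each $\varepsilon>0$, when restricted to the parts of the paths after they first reach radius $\varepsilon$, $\mu_R(\omega)\to\mathbf Q$ in total variation, uniformly in $\omega$.

### Two independent walks

**Lemma 3.** Let $(\mathcal F'_i)$ and $(\mathcal F''_j)$ be independent filtrations, and let $E\in\mathcal F'_\infty\vee\mathcal F''_\infty$. Then
$$\mathbb P\big(E\cap\{\exists i,j:\ \mathbb P(E\mid\mathcal F'_i\vee\mathcal F''_j)\le\eta\}\big)\le2\sqrt\eta .$$

*Proof.* For a single filtration, optional stopping gives $\mathbb P(E\cap\{\exists j:\mathbb P(E\mid\mathcal F_j)\le a\})\le a$. Let
$$G=\{\mathbb P(E\mid\mathcal F'_\infty\vee\mathcal F''_j)>\sqrt\eta\ \text{ for all }j\}.$$
Then $\mathbb P(E\setminus G)\le\sqrt\eta$. By independence, for all $i,j$,
$$\mathbb P(G\mid\mathcal F'_i\vee\mathcal F''_\infty)\le\eta^{-1/2}\,\mathbb P(E\mid\mathcal F'_i\vee\mathcal F''_j).$$
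Now apply the single-filtration bound to $G$ with $a=\sqrt\eta$. ∎

For $y\in\Lambda$, let $\mathbb P_y$ be the law of the two *arms* $S'_k=S_{-k}$ and $S''_k=y+S_k$, $k\ge0$. Put $Y_k=S''_k-S'_k$ and $F_k=\{S'[0,k]\cap S''[0,k]=\emptyset\}$.

**Lemma 4 (no near misses).** For $s,t>0$ and $\varepsilon_n\to0$,
$$\sup_y\mathbb P_y\big(0<\operatorname{dist}(S'[0,sn],S''[0,tn])\le\varepsilon_nb_n\big)\to0.$$
Hence, if $y/b_n$ converges, the indicator that these ranges meet converges jointly with the paths to its Brownian counterpart.

*Proof.* Let $|y|\le b_k$ with $k$ large. Let $X$ count the pairs $i,j\le k$ with $S'_i=S''_j$. The local limit bounds give
$$\mathbb E_yX\ge ck^2b_k^{-d},\qquad \mathbb E_yX^2\le C\Big(\sum_{i,j\le k}b_{i\vee j\vee1}^{-d}\Big)^2\le C(k^2b_k^{-d})^2 .$$
Thus $\mathbb P_y(F_k)\le1-c$. Apply this on the time intervals $[\ell^ik,\ell^{i+1}k]$ for $i<J$, bounding $|Y_{\ell^ik}|$ by Markov's inequality. For large $k$ we get $\mathbb P_y(F_{\ell^Jk})\le(1-c)^J+CJ\ell^{-1/2}$. Therefore, for every $\delta>0$,
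$$\sup_{|y|\le\varepsilon_nb_n}\mathbb P_y(F_{\delta n})\to0 .$$

Apply Lemma 3 to the event that the ranges are disjoint. It shows that a near miss at times $i\le(s-\delta)n$ and $j\le(t-\delta)n$ has vanishing probability.

For the remaining near misses we may assume that $y/b_n$ converges, since the case $|y|/b_n\to\infty$ is trivial. Their limiting probability is at most the probability that one Brownian path, during its last $\delta$ units of time, meets the other. This tends to $0$ with $\delta$, because points are polar. ∎

Fix positive exponents with
$$\alpha<\zeta<\beta<\gamma/2<1,\qquad 1-\alpha<2(1-\beta),\qquad v<\gamma/2-\beta .$$
Put $V_m(y)=1+|y/b_m|^\gamma$. The moment bound gives
$$\mathbb EV_n(y+S_k)\le CV_m(y)\qquad(m\le n,\ 0\le k\le2n).\tag{1}$$

**Lemma 5.** For $1\le m\le n$, we have $\mathbb E_y[V_n(Y_n);F_n]\le C(m/n)^\alpha V_m(y)$.

*Proof.* We claim that for a large fixed integer $\ell$ and all large $m$,
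$$\mathbb E_y[V_{\ell m}(Y_{\ell m});F_{\ell m}]\le\ell^{-\alpha}V_m(y)\quad\text{for all }y.$$
If $|y|\ge b_{\ell m}$, the left side is at most $C|y/b_{\ell m}|^\gamma\le C\ell^{-\gamma/2}V_m(y)$.

Otherwise, consider a sequence with $m\to\infty$ and $y/b_{\ell m}\to z$, and fix $\alpha'\in(\alpha,\zeta)$. By Lemma 4 and uniform integrability, the left side converges to its Brownian counterpart. By (B0) and Hölder's inequality, that limit is at most $C|z|^{2\alpha'}$. Meanwhile
$$V_m(y)\to1+|\sqrt\ell z|^\gamma\ge\ell^{\alpha'}|z|^{2\alpha'}.$$
The constants do not depend on $\ell$, so the claim follows.

Iterate the claim over successive time intervals of lengths $\ell m,\ell^2m,\dots$, and use (1) for the last incomplete interval. Bounded values of $m$ only affect $C$. ∎

## 3. The walk seen from a cut time

Let $T_r^-$ and $T_r^+$ be the times the two arms of a path take to leave $\mathbb B(r)$. Put $A(r)=A_{T_r^-,T_r^+}$. For continuous paths $w$, write $\mathcal A_{s,t}$ and $\mathcal A(r)$ for the corresponding events.

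**Lemma 6.** $\limsup_n n^\beta q_n=\infty$.

*Proof.* Choose $\varepsilon(r)\to0$ slowly, so that with probability tending to one an arm makes no step longer than $\varepsilon(r)r$ before leaving $\mathbb B(3r)$. Call $r$ *nice* if:

- $A(r)$ holds;
- both exit points lie in $\mathbb B(r+\varepsilon(r)r)$;
- each exit point is at distance at least $r/20$ from the other stopped arm.

Every large $r$ is nice with positive probability: take all steps equal.

Fix $\xi'\in(\xi,2\beta)$, and then $R$ with $cR^{-\xi}>R^{-\xi'}$, where $c$ is from (B2). For all large $r$, given any nice pair of stopped arms, $Rr$ is nice with probability at least $R^{-\xi'}$. Otherwise there would be a sequence of counterexamples whose rescaled ranges and endpoints converge to a configuration. Since disjointness of compact sets is an open condition, this would contradict (B2) and $W_n\Rightarrow B$.

Thus $r=r_0R^j$ is nice with probability at least $c'r^{-\xi'}$. Choose $n$ with $b_n\sim r$. With probability bounded below, both arms then stay within $r/50$ of their exit points for $n$ more steps, and this forces $A_n$. So $q_n\ge c''b_n^{-\xi'}$ along a sequence. ∎

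**Proposition 7.** There is a $\sigma$-finite measure $\mathbf N$ on $C(\mathbb R,\mathbb R^d)$, independent of the walk, such that for all $s,t>0$,
$$q_n^{-1}\,\mathbb P(W_n\in\cdot\,;A_{sn,tn})\Rightarrow\mathbf N(\cdot\cap\mathcal A_{s,t}).\tag{2}$$
We have $\mathbf N(\mathcal A(r))=cr^{-\xi}$. Given $\mathcal A(r)$, the stopped arms have the law $\mathbf Q$ scaled by $r$, and they continue as independent Brownian motions. Moreover, Theorem 1(a) holds.

*Proof.* We first work along any sequence of $n$ for which, with a fixed $C$,
$$q_m\le C(n/m)^\beta q_n\qquad(1\le m\le n).\tag{3}$$

*Step 1: tightness.* Let $D_m=\max_{|k|\le m}|S_k|$. The steps of the arms with indices in $(l,2l]$ are independent of $A_l$. A dyadic decomposition and Minkowski's inequality give
$$\mathbb E[D_{2m}^\gamma;A_m]^{1/\gamma}\le C\sum_{2^j\le m}q_{2^j}^{1/\gamma}\,b_{2^j}.$$
By (3), therefore,
$$\mathbb E[D_{2m}^\gamma;A_m]\le Cq_nb_n^\gamma(m/n)^v\qquad(m\le n).\tag{4}$$

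For dyadic $\delta\le1$, let $\mathbf N_n^\delta=q_n^{-1}\mathbb P(W_n\in\cdot\,;A_{\delta n})$. Its mass is bounded in $n$ by (3). For $\delta'<\delta$ we have $\mathbf N^\delta_n\le\mathbf N_n^{\delta'}$. Under $\mathbf N_n^{\delta'}$ the increments outside $[-\delta',\delta']$ are unconditioned, and (4) controls the path inside. Hence $(\mathbf N_n^\delta)_n$ is tight.

Pass to a subsequence along which $\mathbf N_n^\delta\Rightarrow\mathbf N^\delta$ for every dyadic $\delta$. Under $\mathbf N^\delta$, the increments outside $[-\delta,\delta]$ are Brownian and independent of those inside.

*Step 2: consistency.* For $s,t>\delta$, let
$$E^\delta_{s,t}=\{w[\delta,t]\cap w[-s,0]=\emptyset,\ \ w[-s,-\delta]\cap w[0,t]=\emptyset\}.$$
The event $A_{sn,tn}$ is the intersection of $A_{\delta n}$ with the discrete version of $E^\delta_{s,t}$.

Near misses between $S[\delta n,tn]$ and $S[-sn,0]$ have vanishing $\mathbf N_n^\delta$-mass. Indeed, those with $S[-sn,-\delta'n]$ vanish by Lemma 4, applied under $\mathbf N_n^{\delta'}$. The others have limiting mass at most $\mathbf N^\delta(w[\delta,t]\cap w[-\delta',0]\ne\emptyset)$. This tends to $0$ with $\delta'$, because $\mathbf N^\delta\le\mathbf N^{\delta/2}$ and points are polar. The other pair of sets is treated symmetrically.

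So the left side of (2) converges to $\mathbf N^\delta(\cdot\cap E^\delta_{s,t})$. In particular $\mathbf N^\delta=\mathbf N^{\delta'}(\cdot\cap E^{\delta'}_{\delta,\delta})$ for all $\delta'<\delta$. Hence $\mathbf N^\delta$ is carried by $\bigcap_{\delta'}E^{\delta'}_{\delta,\delta}=\mathcal A_{\delta,\delta}$. The increasing limit $\mathbf N=\lim_{\delta\downarrow0}\mathbf N^\delta$ therefore satisfies (2) along the subsequence, and $\mathbf N(\mathcal A_{1,1})=1$.

*Step 3: identification.* Apply the strong Markov property under $\mathbf N^\delta$ on $\{T_r^\pm>\delta\}$, and let $\delta\to0$. This shows that on $\mathcal A(r)$ the arms continue after $T_r^\pm$ as independent Brownian motions.

Let $\mathbf M_r$ be the measure on $\mathcal X$ obtained from $\mathbf N(\cdot\cap\mathcal A(r))$ by stopping and rescaling. Then
$$\mathbf M_r=\int p_R(\omega)\,\mu_R(\omega)\,\mathbf M_{r/R}(d\omega).$$
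Let $G$ be the event that both paths take time at least $\delta$ to go from radius $1/2$ to radius $1$, with $\delta$ chosen so that $\mathbf Q(G)>0$. By (B3),
$$\tfrac12\mathbf Q(G)\,\|\mathbf M_r\|\le\mathbf M_r(G)\le\mathbf N(\mathcal A_{\delta r^2,\delta r^2})<\infty .$$
So $\mathbf M_r$ is finite. Letting $R\to\infty$ and using (B3) again gives $\mathbf M_r=\|\mathbf M_r\|\mathbf Q$.

The ratio $\|\mathbf M_r\|/\|\mathbf M_{r/R}\|=\int p_R\,d\mathbf Q$ is multiplicative in $R$, so it equals $R^{-\xi}$ by (B1). This gives the stated description of $\mathbf N$, and $\mathbf N(\mathcal A_{1,1})=1$ fixes the constant.

The description also shows that $\mathbf N$ is homogeneous under Brownian scaling, so $\mathbf N(\mathcal A_{\lambda,\lambda})=\lambda^{-\zeta}$. Thus (2) holds, and $q_{\lambda n}/q_n\to\lambda^{-\zeta}$, along every sequence satisfying (3).

*Step 4: all scales.* Call a power of two $n$ a *record* if $n^\beta q_n\ge m^\beta q_m$ for all smaller powers of two $m$. By Lemma 6 there are infinitely many records, and they satisfy (3).

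Along records, $q_{2n}/q_n\to2^{-\zeta}>2^{-\beta}$. So if $n$ is a large record, then $2n$ is a record. Hence all large powers of two are records. By monotonicity of $q_n$, (3) holds for all $n$, and so does (4). ∎

## 4. Moments

Put $a_n=nq_n$. By (3), $a_m\le C(m/n)^{1-\beta}a_n$ for $m\le n$. For an integer interval $I$, let $Z(I)=1+|C^I(S)|$. This quantity is subadditive when $I$ is split at a point.

**Proposition 8.** For every integer $p\ge1$, the sequence $M_p(n)=a_n^{-p}\,\mathbb E[Z([0,n])^pV_n(S_n)]$ is bounded.

*Proof.* By (1), and by (4) with both indices equal to $k\wedge(n-k)$,
$$\mathbb E[V_n(S_n);\,k\in C^{[0,n]}]\le Cq_{k\wedge(n-k)}.$$
Summing over $k$ proves the case $p=1$.

Let $p\ge2$ and argue by induction. Split $[0,n]$, where $n=\ell m$, into $\ell$ blocks $J_i$ of length $m$, with displacements $\Delta_i$. Let $G_i$ be the event that $S[0,(i-1)m]$ and $S[im,n]$ are disjoint. Then
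$$Z([0,n])\le1+\sum_iZ(J_i)1_{G_i}.$$
Expand the $p$-th power. By Lemma 5 and (1),
$$\mathbb E[1_{G_i}V_n(S_n)\mid\text{steps in }J_i]\le C\,(i\wedge(\ell+1-i))^{-\alpha}\,V_m(\Delta_i).$$
So the terms $Z(J_i)^p1_{G_i}$ contribute at most $C_p\ell^{1-\alpha-p(1-\beta)}M_p(m)$ to $M_p(n)$. The exponent of $\ell$ is negative.

In all other terms, drop the indicators and use $V_n(S_n)\le C_\ell\prod_iV_m(\Delta_i)$. Independence and the induction hypothesis bound their contribution by $C_{\ell,p}$. For a large fixed $\ell$ we obtain
$$M_p(\ell m)\le\tfrac12M_p(m)+C.$$
This bounds $M_p$ along the powers of $\ell$. For general $n$, split $[0,n]$ according to the base-$\ell$ expansion of $n$, and use subadditivity, (1) and Minkowski's inequality. ∎

Every integer interval is a union of dyadic intervals, with at most two of each length. Hence, for $p>1/(1-\beta)$ and $\varepsilon\le1\le T$,
$$\Big\|\max_{I\subset[0,Tn],\ |I|\le\varepsilon n}Z(I)\Big\|_p\le C\sum_{2^j\le\varepsilon n}(Tn2^{-j})^{1/p}a_{2^j}\le C_{p,T}\,\varepsilon^{1-\beta-1/p}a_n.\tag{5}$$
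Also $\mathbb P(\tau_n>ln)\le Ce^{-cl}$. Apply (5) on each block $[ln,(l+1)n]$ that begins before $\tau_n$. This bounds all moments of the mass of $L_n$.

## 5. Convergence of the measures

### Fixed intervals

For an interval $I=[a,b]$, let $L_n^I=a_n^{-1}\sum_{k\in C^{nI}(S)}\delta_{k/n}$. Take a subsequential limit $(B,(L^I)_I)$ of $(W_n,(L^I_n)_I)$, where $I$ ranges over rational intervals. From now on $C^I=C^I(B)$.

By (2), dominated convergence (using (3)) and Proposition 8,
$$\mathbb E\int f(t,B)\,L^I(dt)=\int_a^b\mathbf N\big[f(t,w(\cdot-t)-w(-t));\ \mathcal A_{t-a,b-t}\big]\,dt.\tag{6}$$
This holds for bounded continuous $f$, and hence for all Borel $f\ge0$. In particular $L^I$ is carried by $C^I$. By (5) it has no atoms.

Let $J\subset I$. In the interior of $J$ we have $L_n^I\le L_n^J$, so $L^I|_J\le1_{C^I}L^J$. By (6), both sides have the same expected mass. Therefore
$$L^I|_J=1_{C^I}L^J.\tag{7}$$

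Split $I$ into $\ell$ equal intervals $J_i$. The pairs (increments of $B$ on $J_i$, $L^{J_i}$) are independent of each other and of the remaining increments, because the same is true for the walk. So the measures $L^{J_i}$ are conditionally independent given $B$. By (7) and (5), for bounded $f$,
$$\mathbb E\operatorname{Var}(L^I(f)\mid B)\le\|f\|_\infty^2\sum_i\mathbb E[L^I(J_i)^2]\le\|f\|_\infty^2\,\mathbb E\big[L^I(I)\max_iL^I(J_i)\big]\xrightarrow[\ell\to\infty]{}0 .$$
Thus $L^I=\mathbb E[L^I\mid B]$, and (6) determines this conditional expectation. So $L^I$ is a function of $B$ that depends neither on the subsequence nor on the walk.

We have shown that $(W_n,L_n^I)\Rightarrow(B,L^I)$. Since $L^I$ is a function of $B$, it follows that $L_n^I\to L^I$ in probability whenever $W_n\to B$ in probability.

### Random intervals

By (7), there is a unique measure $\mathcal L$ on $\bigcup_IC^I$ with $L^I=1_{C^I}\mathcal L$ for all rational $I$. We use this formula to define $L^I$ for all intervals, and put $L=L^{[0,\tau]}$.

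The argument above also applies to any fixed real interval $I$. By (6) and the scaling of $\mathbf N$, each $L^I$ is almost surely obtained from a single Borel functional of paths on $[0,1]$ by translation and Brownian scaling, with mass factor $|I|^{1-\zeta}$.

By Fubini's theorem, almost surely this holds for Lebesgue-almost every $I$. That property determines $\mathcal L$ from the path, and it is preserved by every shift and rescaling. So $\mathcal L$ may be computed from any piece of the path, including pieces that start at random times.

### Proof of Theorem 1, given Section 6

Suppose $W_n\to B$ in probability. Pass to a subsequence along which $W_n$, $\tau_n/n$ and all $L_n^I$ with rational $I$ converge almost surely. By Lemma 4, we may also assume that $1\{S(nJ)\cap S(nJ')\neq\emptyset\}$ converges to its Brownian counterpart for all disjoint rational intervals $J,J'$.

Almost surely $B_\tau\notin B[0,\tau)$. So for each $s<\tau$ there is a rational $T\in(s,\tau)$ with $B[T,\tau]\cap B[0,s]=\emptyset$. The horizons $T$ and $\tau$ then give the same cut times in $[0,s]$, and the same holds for the walk when $n$ is large. The mass near $\tau$ is controlled by (5). Hence $L_n\to L$ in probability. The moment bounds give the $L^p$ statement in (d).

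If $t\in[0,\tau]\setminus\mathcal C$, there are rational intervals $J,J'\subset[0,\tau)$ on opposite sides of $t$ whose images meet. The corresponding pieces of the walk eventually meet too. So every limit point of $C_n$ lies in $\mathcal C$. Conversely, every point of $\operatorname{supp}L$ is a limit of points of $C_n$. Hausdorff convergence therefore follows from the inclusion $\mathcal C\subset\operatorname{supp}L$, which is proved in Section 6.

Finally, take simple random walk. The measure studied in [GLPS] is a deterministic multiple of the image of $L_n$ under $W_n$. By their Theorem 1.2, it converges to $\nu$ jointly with the path. Both limits are finite and nonzero, so the image of $L$ is a constant multiple of $\nu$. ∎

## 6. Every Brownian cut time is in the support

After a first cut time, the path is a Brownian motion conditioned to avoid its past. We show that this conditioned process creates mass immediately.

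### 6.1 Creating mass

**Lemma 9.** Let $f:[0,1]\to\mathbb R^d$ be continuous with $f(0)=0$. Suppose $f$ is affine on an open interval $J\subset C^{[0,1]}(f)$. Then for every $\varepsilon>0$,
$$\mathbb P\Big(\sup_{[0,1]}|B-f|<\varepsilon,\ \ L^{[0,1]}(J)>0\Big)>0.$$

*Proof.* Fix $t\in J$ and put $\tilde f=f(t+\cdot)-f(t)$. By (6), it suffices to show that $\mathbf N$ charges the paths in $\mathcal A_{t,1-t}$ that stay within $\varepsilon/2$ of $\tilde f$.

For a fixed large $M$ and all $r$, the event $\mathcal A(r)\cap\{T_r^\pm\le Mr^2\}$ has positive mass. For small $r$, the path $\tilde f$ meets $\mathbb B(2r)$ only in a diameter. Join the two exit points to the corresponding ends of this diameter by disjoint arcs in $\{r<|y|<2r\}$, and then follow $\tilde f$.

Each of these continuations is at positive distance from the whole opposite arm. The two Brownian continuations follow them closely with positive probability. ∎

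Let $h$ be positive and harmonic on a bounded open set $O$. Call $y\in O$ *$M$-good* if it lies in a compact connected set $F\subset O$ with
$$\operatorname{diam}F\le M\operatorname{dist}(F,O^c),\qquad\max_Fh\ge e\,h(y).$$

**Lemma 10.** There is $c=c(M)>0$ with the following property. Let $y$ be $M$-good and let $r=\operatorname{dist}(y,O^c)$. With probability at least $c$, Brownian motion from $y$ stays in $O$ up to time $r^2$, and some interval $[s,s']\subset[0,r^2]$ satisfies
$$L^{[0,r^2]}([s,s'])>0,\qquad\min_{[s,r^2]}h(B)>h(y),\qquad\max_{[0,s']}h(B)<\min\{2h(y),\,(1-c)h(B_{r^2})\}.$$

*Proof.* Normalize so that $y=0$, $r=1$ and $h(0)=1$. Then $\operatorname{diam}F\le M$ and $\operatorname{dist}(F,O^c)\ge1/(M+1)$.

Suppose there are counterexamples $(F_k,h_k)$ with $c=1/k$. By compactness and Harnack's inequality, we may assume that $F_k\to F$, and that $h_k\to h$ locally uniformly on the open $1/(M+1)$-neighbourhood of $F$. This neighbourhood is connected, and $\max_Fh\ge e$.

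Choose a regular value $\lambda\in(1,2)$ of $h$. On $[0,1/2]$, let $f$ be a path in the neighbourhood, started at $0$ and stopped on first reaching $\{h=\lambda\}$. On $[1/2,1]$, continue along a short straight segment on which $h$ increases strictly and stays below $2$.

Apply Lemma 9 with $J=(s,s')=(0.6,0.7)$. For large $k$, the required strict inequalities hold for $h_k$ and all paths close to $f$. This is a contradiction. ∎

### 6.2 Most scales are regular, at all times

**Lemma 11.** Let $X$ be Brownian motion in $\mathbb R^{2d}$, and put $X^i=(2^{i/2}X(2^{-i}s))_{1\le s\le2}$. For each $\eta>0$ there is $\theta>0$ such that $\mathbb P(X^0\in\mathcal E)\le\theta$ implies
$$\mathbb P\big(\#\{N<i\le2N:X^i\in\mathcal E\}\ge\eta N\big)\le C2^{-6N}.$$

*Proof.* The Gaussian vectors $x_i=X^i(1)$ have covariances $2^{-|i-j|/2}I$. Their covariance operator has norm at most $6$, so
$$\mathbb E\exp\Big(\frac1{24}\sum_{N<i\le2N}|x_{i+1}|^2\Big)\le C^N.$$
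Hence there is $M=M(\eta)$ such that, outside probability $2^{-6N}$, all but $\eta N/2$ indices satisfy $|x_{i+1}|\le M$.

Given $X[0,2^{-i-1}]$, the law of $X^i$ has density at most $2^de^{|x_{i+1}|^2/2}$ with respect to the law of $X^0$. So $k$ given indices of equal parity all satisfy $X^i\in\mathcal E$ and $|x_{i+1}|\le M$ with probability at most $(C_M\theta)^k$. A union bound gives $2^N(C_M\theta)^{\eta N/4}$, which suffices for small $\theta$. ∎

For a time $t$ and $N<i\le2N$, put
$$r_i=2^{-i/2},\qquad J_i=[t+r_i^2,\,t+2r_i^2],\qquad J_i^-=[t-2r_i^2,\,t-r_i^2].$$

**Lemma 12.** There is $c_1>0$, and for each $\eta>0$ there is $\delta>0$, such that the following holds almost surely for all large $N$ and all $t\in2^{-5N}\mathbb Z\cap[0,N]$.

(a) For at least $N/2$ indices $i$, a Brownian motion started at $B(t+r_i^2)$, or anywhere within $r_i$ of $B_t$, hits $B(J_i^-)$ during $(0,r_i^2]$ with probability at least $c_1$.

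(b) For all but $\eta N$ indices $i$,
$$B(J_i)\subset\{\delta r_i\le|y-B_t|\le r_i/\delta\},\qquad \operatorname{dist}\big(B(J_i),B[0,t-2^{-5N}]\big)\notin(0,\delta r_i].$$

Moreover, almost surely, $B_s$ is regular for $B[s-\varepsilon,s]$ for all $s,\varepsilon>0$.

*Proof.* By Borel–Cantelli, it suffices to obtain failure probability $C2^{-6N}$ for each $t$. We apply Lemma 11 to $X(s)=(B_{t-s}-B_t,\,B_{t+s}-B_t)$.

A Brownian segment is almost surely nonpolar. So for small $c_1$, the property in (a) fails at a given scale with probability at most $\theta$. This proves (a).

Given $s$, apply (a) at the nearest grid point $t$, for which $|B_t-B_s|\le2^{-2N}$ when $N$ is large. Blumenthal's zero–one law then gives the regularity statement.

For (b), first choose $M$ so that $F=B[1,2]$ lies in $\{2/M\le|y|\le M\}$ outside probability $\theta/2$, where $\theta=\theta(\eta/2)$. Every point of $F$ is regular for $F$ (for $B_1$, reverse time). By compactness, the probability that Brownian motion from $y$ moves distance $1/M$ without hitting $F$ tends to $0$ as $\operatorname{dist}(y,F)\to0$.

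Given $\theta'>0$, choose $\delta\le1/(2M)$ so that, outside probability $\theta/2$, this probability is at most $\theta'$ on the closed $\delta$-neighbourhood of $F$. By Lemma 11, outside probability $C2^{-6N}$, all but $\eta N/2$ of the rescaled sets $B(J_i)$ have both properties.

Condition on the path after $t$, and run the path backwards from time $t-2^{-5N}$ to time $0$. For each index $i$ with both properties, start a trial when the backward path first comes within $\delta r_i$ of $B(J_i)$. End the trial when the path has moved a distance $r_i/M$.

There is $\ell=\ell(M)$ such that trials whose indices are congruent modulo $\ell$ take place in disjoint annuli. They therefore occupy disjoint time intervals, and at most one in each class is unfinished. By the strong Markov property, $k$ given trials in one class all finish without a hit with probability at most $(\theta')^k$.

So $\eta N/2$ near misses have probability at most $2^N(\theta')^{\eta N/(2\ell)-1}$. Since $\ell$ was fixed before $\theta'$, we may take $\theta'$ small enough. ∎

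### 6.3 After a first cut time

Fix a rational $a>0$. For $T\ge a$, let
$$\sigma_T=\min\{t\in[a,T]:B[0,t)\cap B(t,T]=\emptyset\}.$$
For $a<t<T$, the definition gives
$$\sigma_T<t\iff\sigma_t<t\ \text{ and }\ B[t,T]\cap B[0,\sigma_t)=\emptyset,\tag{8}$$
and in that case $\sigma_T=\sigma_t$. For rational $t$, we may almost surely replace $B[0,\sigma_t)$ by $B[0,\sigma_t]$, since points are polar.

**Proposition 13.** Fix $a'\ge a$ and an open ball $U$. Let $T=\inf\{t\ge a':B_t\notin U\}$ and $\sigma=\sigma_T$. Almost surely on $\Omega_0=\{a'<\sigma<T\}$, we have $L^{[0,T]}((\sigma,\sigma+\varepsilon))>0$ for every $\varepsilon>0$.

*Proof.* We work conditionally on $\Omega_0$. Let $K=B[0,\sigma]$. For $y\in U$, let $h(y)$ be the probability that Brownian motion from $y$ leaves $U$ without hitting $K$. Let $O=\{h>0\}$.

By (8), given $B[0,t]$ and the event $\{\sigma<t<T\}$, the path after a rational time $t$ is the Doob $h$-process. Now consider the filtration generated by $\sigma$ and the path. Approximating from above by dyadic times gives the same conclusion at any of its stopping times with values in $(\sigma,T)$. Conditional probabilities below refer to this filtration.

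Put $g(t)=\log h(B_t)$. As $t\downarrow\sigma$, we have $g\to-\infty$, because $B_\sigma$ is regular for $K$. As $t\uparrow T$, we have $g\to0$. By Itô's formula, $g$ is a time change of Brownian motion with drift $1/2$. In particular,
$$\mathbb P(g\text{ ever drops by }x\text{ from its present value}\mid\text{past})\le e^{-x}.\tag{9}$$

For integers $j\le-1$, let $\rho_j$ be the first time after $\sigma$ at which $g=j$. For $j\le-2$, call $\Gamma_j=[\rho_j,\rho_{j+1}]$ a *passage*. Let $n_j$ be the largest number of nonoverlapping subintervals of $\Gamma_j$ over each of which $g$ increases by at least $c_1/2$.

The $n_j$ are invariant under time change, so they are i.i.d. They have a finite second moment, being bounded by the passage time of an embedded biased simple random walk.

*Step 1: for some $M$, almost surely $B(\rho_j)$ is $M$-good for infinitely many $j$.*

Let $t$ be the first point of $2^{-5N}\mathbb Z$ after $\sigma$. The intervals $J_i$ tile the window $[t+2^{-2N},t+2^{-N}]$. Call $J_i$ *rising* if $g$ increases over it by at least $c_1/2$. Call it *clear* if
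$$\operatorname{diam}B(J_i)\le2r_i/\delta,\qquad\operatorname{dist}(B(J_i),O^c)\ge\delta r_i/2.$$
With probability tending to one as $N\to\infty$, the window ends before $\rho_{-1}$ and the following four statements hold. The constants $C_1$ and $c_2$ do not depend on $\eta$.

1. We have $g(t)\ge-5N$. Indeed, by (8), each of the $O(N2^{5N})$ grid points contributes at most $e^{-5N}$ to the unconditioned probability of failure.

2. We have $\sum_{j=-5N}^{-2}(n_j+2)^2\le C_1N$, by the law of large numbers.

3. All but $\eta N$ intervals are clear. This follows from Lemma 12(b), since $B(J_i)$ avoids $K$, and $B[t-2^{-5N},t]$ lies within $2^{-2N}$ of $B_t$.

4. At least $c_2N$ intervals are rising. To see this, let $z_i$ be the probability that Brownian motion from $B(t+r_i^2)$ avoids $K$ for time $r_i^2$. Let $\Delta_i$ be the increment of $g$ over $J_i$. The $h$-transform gives
$$\mathbb E[e^{-\Delta_i};\,T>\max J_i\mid\text{past at }\min J_i]\le z_i.$$
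If $z_i\le1-c_1$, the conditional probability that $J_i$ ends before $T$ and is not rising is therefore at most $e^{-c_1/2}$. By Lemma 12(a), at least $N/2$ indices have $z_i\le1-c_1$. Azuma's inequality gives the claim.

Suppose that no passage is covered by $\ell$ or fewer consecutive clear intervals. Consider the passages that overlap a clear interval. Each of them either contains in its interior an endpoint of a maximal run of clear intervals, or contains $\ell-1$ whole intervals. So there are at most $2\eta N+2+N/(\ell-1)$ of them.

By statement 1, their indices are at least $-5N$. The passage $\Gamma_j$ overlaps at most $n_j+2$ rising intervals. Counting the clear rising intervals and using Cauchy–Schwarz gives
$$(c_2-\eta)N\le\Big(2\eta N+2+\frac N{\ell-1}\Big)^{1/2}(C_1N)^{1/2}.$$
This is false for small $\eta$, large $\ell$ and large $N$.

So some passage $\Gamma_j$ is covered by at most $\ell$ consecutive clear intervals. The set $F=B(\Gamma_j)$ shows that $B(\rho_j)$ is $M$-good, with $M=M(\ell,\delta)$. The windows shrink to $\sigma$, so Step 1 follows.

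*Step 2: each good level succeeds with probability bounded below.*

Let $E_j=\{L^{[0,T]}(\Gamma_j)>0\}$, and suppose $B(\rho_j)$ is $M$-good. On the event of Lemma 10, the $h$-process has density at least $1$ with respect to Brownian motion. So this event has conditional probability at least $c$. By (9), with probability at least $c$ the process $h(B)$ afterwards stays above $(1-c)h(B(\rho_j+r^2))$.

Suppose both events occur. The path before $\rho_j$ lies in $K\cup\{h\le e^j\}$, so it is disjoint from the path after $\rho_j+s$. The path before $\rho_j+s'$ is disjoint from the path after $\rho_j+r^2$.

Hence the cut times of the piece that lie in $[\rho_j+s,\rho_j+s']\subset\Gamma_j$ are cut times on $[0,T]$. Thus $\mathbb P(E_j\mid\text{past at }\rho_j)\ge c^2$.

*Step 3: infinitely many $E_j$ occur.*

Fix $k\ge2$ and $j_0<-k$. The event $E_j^k=\{L^{[0,\rho_{j+k}]}(\Gamma_j)>0\}$ contains $E_j$ and is decided at time $\rho_{j+k}$. On $E_j^k$, the event $E_j$ can fail only if $g$ later returns to $j+1$. By (9), this has conditional probability at most $e^{1-k}$.

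Starting from level $-N$, test $E_j^k$ at the good levels $j\le j_0$ in increasing order, advancing at least $k$ levels after each test. Stop at the first success.

The probability of $m$ failed tests is at most $(1-c^2)^m$. By Step 1, the number of available tests tends to infinity with $N$. Hence $\mathbb P(\bigcup_{j\le j_0}E_j)\ge1-e^{1-k}$. Let $j_0\to-\infty$ and then $k\to\infty$. ∎

### 6.4 Proof that $\mathcal C\subset\operatorname{supp}L$

*Interior times.* Suppose $\sigma=\sigma_\tau<\tau$. By (B0), almost surely $\sigma>a$. Choose a rational $a'\in(a,\sigma)$ and a rational ball $U\supset B[a',\sigma]$, small enough that $T<\tau$.

By (8), $\sigma=\sigma_T$ and $B[T,\tau]\cap B[0,\sigma]=\emptyset$. So $L$ and $L^{[0,T]}$ agree near $\sigma$, and Proposition 13 gives $\sigma\in\operatorname{supp}L$.

If $t\in\mathcal C\cap(0,\tau)$, then $a\le\sigma_\tau\le t$ for every rational $a\in(0,t)$. Letting $a\uparrow t$ gives $t\in\operatorname{supp}L$.

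*The time $0$.* Let $H_k$ be the event that, after first reaching radius $r=e^{-k}$, the path does the following:

- For time $r^2$, it stays within $r/100$ of the constant-speed radial path from radius $r$ to radius $2r$.
- This piece has positive mass between its times $0.4r^2$ and $0.5r^2$.
- The path then reaches radius $1$ before radius $1.6r$.

On $H_k$, this mass sits on cut times of the path stopped at radius $1$. By Lemma 9, $\mathbb P(H_k)\ge c$ if $d=3$. If $d=2$, then $\mathbb P(H_k)\asymp1/k$, and $\mathbb P(H_k\cap H_l)\le C/((k-l)l)$ for $k>l$. In both cases, the Kochen–Stone lemma shows that infinitely many $H_k$ occur with positive probability.

The event $\{0\in\operatorname{supp}L^{[0,T]}\}$ does not depend on $T>0$, since $B$ never returns to $0$. By Blumenthal's law it has probability one.

*The time $\tau$.* If $\tau=1$, use time reversal. The law of $(B,L)$ inherits this symmetry from simple random walk.

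In the exit-time case, consider the first visit to radius $1-r$. By Lemma 9, with conditional probability at least $c$, the path closely follows an outward radial segment of length $2r$ and creates mass near radius $1-r/2$. This mass belongs to $L$. Letting $r\to0$, Lévy's zero–one law gives $\tau\in\operatorname{supp}L$ almost surely.

This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

We may take $b_n=\sqrt n$. Let $n=4^k$, $R=\sqrt n$ and $\tilde q(x)=\mathbb P(A(x))$. By (4), for $x\ge R$ and $l\le n$,
$$\mathbb P(A(x),\ T_x^-\wedge T_x^+\le l)\le\sum_{2^j\le l}\mathbb P(A_{2^j},\,D_{2^{j+1}}\ge R)\le Cq_n(l/n)^v.\tag{10}$$
Use (10) to discard early exits. Then apply (2), sandwiching the exit times between rational times. This gives
$$\tilde q(R)/q_n\to\mathbf N(\mathcal A(1))\in(0,\infty).$$

It now suffices to prove that, for some $u>0$,
$$\tilde q(2R)/\tilde q(R)=2^{-\xi}+O(n^{-u}).\tag{11}$$
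Indeed, $2^{k\xi}\tilde q(2^k)$ then has a positive finite limit, and so does $4^{k\zeta}q_{4^k}$. Regular variation extends this to all $n$.

*Parameters.* Call an event *negligible* if its probability is $O(q_nn^{-u})$ for some $u>0$. Choose $\theta_0,\theta_1,\theta_2,\theta_3>0$ in this order, each sufficiently small in terms of the step law and the previous ones. Let $m\asymp n^{1-\theta_0}$ and $m'\asymp n^{1-\theta_2}$ be powers of two. Put $\rho=Rn^{-\theta_1}$ and $r=Rn^{-\theta_3}$.

Let $x\in\{R,2R\}$. By (10), an exit from $\mathbb B(x)$ before time $m'$ is negligible on $A(x)$. By (4), the events $A_m\cap\{D_m>\rho\}$ and $A_{m'}\cap\{D_{m'}>r/2\}$ are negligible.

*Coupling.* Fix $p\in(2,4)$ with $\mathbb E|S_1|^p<\infty$. By [E], for each $m$ and $z$ there is a coupling with
$$\mathbb P\Big(\max_{j\le m}|S_j-B_j|>z\Big)\le Cmz^{-p}.$$
Use it independently on each block $[im,(i+1)m]$, $i\ge1$, of each arm. This produces Brownian arms $B',B''$ that start at time $m$ from $S_{-m},S_m$.

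There is $u_0>0$, independent of the small parameter $\theta_0$, with the following property. Given $S[-m,m]$, outside probability $Cn^{-u_0}$, each Brownian arm leaves $\mathbb B(3R)$ by time $n^{1+\theta_0}$ and stays within $\Delta=Rn^{-u_0}$ of its walk until then. Since $q_m\le Cn^{\theta_0}q_n$, failure of the coupling on $A_m$ is negligible.

Let $E(y)$ be the event that the Brownian arms are disjoint from time $m$ until they leave $\mathbb B(y)$. Let $\hat E(y)$ be the same event for the walk. Put
$$H=A_{m'}\cap\{D_m\le\rho\}\cap\{B'[m,m']\cup B''[m,m']\subset\mathbb B(r)\},\qquad\Delta'=Rn^{-u_0/4}.$$
We claim that, up to negligible events,
$$H\cap E(x+\Delta')\subset A(x)\subset H\cap E(x-\Delta').\tag{12}$$

*Near misses.* Two arms started within $2\Delta$ of each other meet before either moves $\Delta'/4$, outside probability $Cn^{-u_1}$. Here $u_1>0$ does not depend on $\theta_0$. This follows by running the arms for time $n^{1-u_0}$ and using Doob's inequality together with Lemma 5 for walks, or with (B0) for Brownian motions.

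When the coupling succeeds, an intersection of one pair of arms brings the other pair within $2\Delta$ at integer times. Condition on $S[-m,m]$ with $D_m\le\rho$. Apply Lemma 3 to the walks with the event $\hat E(x)$, and separately to the Brownian motions with the event $E(x+\Delta')$.

It follows that $\hat E(x)\setminus E(x-\Delta')$ and $E(x+\Delta')\setminus\hat E(x)$ have conditional probability at most $C(n^{-u_1/2}+n^{-u_0})$. Both are therefore negligible on $A_m$. This proves the second inclusion in (12).

*Returns.* On $H\cap\hat E(x)$, the event $A(x)$ can fail only if an arm hits $S[-m,m]$ after time $m'$ and before its exit. Its Brownian partner then visits $\mathbb B(2\rho)$. Condition on the blocks up to time $m'/2$.

- If $d=3$, such a visit has probability at most $C\rho/\sqrt{m'}$.
- If $d=2$, then on $E(x+\Delta')$ the arm must afterwards go from radius $2\rho$ to radius $R$ while avoiding the other arm, which crosses this annulus. By the Beurling estimate, this has probability at most $C(\rho/R)^{1/2}$.

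Multiplying by $q_{m'/2}\le Cn^{\theta_2}q_n$ gives a negligible probability, since $\theta_2$ is small in terms of $\theta_1$. This proves (12).

*Conclusion.* The Brownian increments after time $m'$ are independent of all earlier blocks. Apply (B1) at the exit times of $\mathbb B(r)$. There is a number $\Theta_n$ such that, uniformly in $y\in[R/2,3R]$,
$$\mathbb P(H\cap E(y))=\Theta_n\,y^{-\xi}\,(1+O(n^{-u})).$$
Together with (12) and $\tilde q(R)\asymp q_n$, this gives (11). ∎
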